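\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{Pr}}
\begin{document}

\title{Poisson Hypothesis and Eternal Transience:\\ All Service Times, All Initial States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behavior of the Non-linear Markov Process of the
closed symmetric queuing network, for every service time and every initial
state with finite load. If the service time has finite variance, the flow rate
follows the solution of an explicit scalar differential equation. Otherwise it
tends to zero. This gives necessary and sufficient conditions for the Poisson
Hypothesis and for eternal transience. In particular, eternal transience is
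possible exactly when the service time has finite variance and unbounded
expected remaining time, and then it is generic.

MSC-class: 82C20 (Primary), 60J25, 60K25 (Secondary)
\end{abstract}

\section{Introduction}

Consider $M$ servers and about $\rho M$ customers. The service times are
independent copies of a random variable $\eta$, and a served customer joins
the end of a uniformly chosen queue. As $M\to\infty$, a single server is
described by a Non-linear Markov Process (NMP): its input is a Poisson flow
whose rate $\lambda(t)$ equals the rate of its own output. The Poisson
Hypothesis (PH) predicts that $\lambda(t)$ tends to the constant $c_{PK}$ for
which the stationary $M/GI/1$ queue has mean length $\rho$.

The passage to the NMP is due to Karpelevich and Rybko \cite{KR}, and the case
of non-random $\eta$ was settled by Stolyar \cite{S}. Rybko and Shlosman
\cite{RS1} proved PH when $\eta$ has a positive, suitably smooth density and a
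moment of order $2+\delta$, and the initial state $\nu$ has finite expected
total service time $S(\nu)$. The last condition is automatic if the function
\[
R_\eta(\tau)=\E\,(\eta|_\tau),\qquad \eta|_\tau=(\eta-\tau\mid\eta>\tau),
\]
is bounded. In \cite{RS2} they extended PH to bounded integer $\eta$ with an
atom at $1$. The main theorem of \cite{RS2} says that PH can fail: there exist
a very sparse integer service time and an initial state, built together by
induction, for which $\lambda(t)$ has no limit. This behavior is called
\emph{eternal transience}. Later work treats the stationary measures of the
finite networks, for smooth $\eta$ as in \cite{RS1} (see \cite{PRSV}), and
networks with several types of customers \cite{RSV2,RSV3}. As far as we know,
it has remained open which service times and which initial states lead to
eternal transience in the symmetric network.

We answer both questions. Here is the heuristic picture. Let $m=\E\eta$, and
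let $\Lambda(t)$ be the mean number of arrivals to a server up to time $t$.
Let $\xi$ be the time needed to finish the service which is in progress at
time $0$. A server with a very large $\xi$ collects customers, and after the
moment $\xi$ it releases them at speed $1/m$. At time $t$ it therefore holds
about $(\Lambda(t)-(t-\xi)^+/m)^+$ of them. Such servers are rare, so their
total content changes slowly, and the other servers have time to reach
equilibrium with the current rate. If $N(c)$ is the mean stationary queue at
rate $c$, counting the customers gives
\begin{equation}
N(\lambda(t))+\frac1m\int_{t-m\Lambda(t)}^{t}\PP\{\xi>s\}\,ds=\rho+o(1).
\label{heur}
\end{equation}
We prove (\ref{heur}) whenever $\E\eta^2<\infty$, and we show that it
determines $\lambda(t)$ up to $o(1)$. It follows that PH holds if and only if
$t\,\PP\{\xi>t\}\to0$, and we obtain similar criteria for convergence to each
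of the other possible limits. It also follows that eternal transience occurs
for \emph{every} $\eta$ with finite variance and unbounded $R_\eta$, at every
load. Pareto laws with finite variance and lognormal laws are examples. If
$\E\eta^2=\infty$, we show that $\lambda(t)\to0$ for every initial state.

Two ideas of the proof come from \cite{RS1,RS2}: the output rate is an average
of earlier input rates, and such averaging forces the rate to flatten near its
upper limit. The relabelling of arrivals by $\Lambda$, combined with Lindley's
formula, was used for self-averaging in \cite{RSV1}. We use it to write the
mean queue as the expectation of an explicit maximum, which is a form of the
transient Little's law \cite{BM}. This formula gives bounds on the averaging
kernels with no smoothness or moment assumptions. No convergence theorem of
the papers above is used. Our results concern the NMP; we do not revisit the
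limit $M\to\infty$.

Section 2 defines the process, and Section 3 introduces the differential
equation. Section 4 states the results and proves them in five subsections.
Appendix I constructs the NMP for arbitrary $\eta$. Appendix II discusses
which limit sets occur.

\textbf{Dynamical systems aspect.} For $\E\eta^2<\infty$ the NMP has a line of
fixed points $\nu_c$, $0\le c<1/m$. Our results say that this line attracts
every trajectory of finite load, and that the limit set is always a segment of
the arc $0\le c\le c_{PK}$. If $R_\eta$ is bounded, the segment is the
endpoint $c_{PK}$. If $R_\eta$ is unbounded, then for a generic initial point
it is the whole arc.

\section{Model description}

The service time $\eta$ is any random variable with values in $(0,\infty)$. We
call it \emph{lattice} if it is concentrated on some $d\mathbb Z$. In that case
we choose the unit of time so that the largest such $d$ is $1$.

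A configuration of the server is either $\mathbf 0$ (idle, $n=0$) or a pair
$(n,\tau)$. Here $n\ge1$ is the number of customers, including the one in
service, and $\tau\ge0$ is the elapsed service time, or \emph{age}, with
$\PP\{\eta>\tau\}>0$. A state is a probability measure on configurations. The
only assumption on the initial state $\nu$ is
\[
0<\rho=\E_\nu n<\infty .
\]
Given the initial configuration $(n,\tau)$, the first customer needs a further
time $\xi$, distributed as $\eta|_\tau$. For the idle server we put $\xi=0$.
All other customers have independent service times distributed as $\eta$, and
they are served in the order of arrival.

Let $\Lambda$ be a non-decreasing right-continuous function which vanishes on
$(-\infty,0]$. We feed the server with an independent Poisson flow of
intensity measure $d\Lambda$; atoms give Poisson batches. Let $Q(t)$ be the
number of customers at time $t$, and $D(t)$ the number of departures in
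$(0,t]$. The NMP is defined by the equation
\begin{equation}
\Lambda(t)=\E D(t),\qquad t\ge0. \label{nmp}
\end{equation}
It has exactly one solution, see Appendix I. We denote by $\mu^t$ the state at
time $t$, and we put
\[
\lambda(t)=\Lambda(t)-\Lambda(t-1).
\]

If $\eta$ is lattice, the initial ages are integers, and $t$ runs through the
integers, we speak of the \emph{discrete model}. This is the model of
\cite{RS2}, and $\lambda$ is the rate used there.

\textbf{Particle conservation.} By (\ref{nmp}), $\E Q(t)=\rho$ for all
$t\ge0$.

\textbf{A bound on the output.} Let $S_k=\eta_1+\dots+\eta_k$ be sums of
independent copies of $\eta$. Put $J(s)=\#\{k\ge1:S_k\le s\}$ and
$U(s)=\E J(s)<\infty$. The services which begin after time $t$ have lengths
independent of the past. So, for any input, the conditional mean number of
departures in $(t,t+h]$, given the past, is at most $1+U(h)$. In particular,
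$\lambda$ is bounded.

\section{Characteristics of $\eta$ and of the initial state $\nu$}

Put $m=\E\eta$ and $m_2=\E\eta^2$. Let $\Gamma_0=0$, and let
$\Gamma_1<\Gamma_2<\dots$ be a Poisson process of unit rate, independent of
$(S_k)$. For $c\ge0$ define
\[
N(c)=\E\sup_{k\ge0}\,(cS_{k+1}-\Gamma_k).
\]
Then $N(0)=0$. For $c>0$ the supremum is $c$ times the stationary sojourn time
in the $M/GI/1$ queue with input rate $c$. The Pollaczek--Khinchin formula
\cite{A} gives
\begin{equation}
N(c)=mc+\frac{m_2c^2}{2(1-mc)}\qquad\text{if }m_2<\infty,\ mc<1, \label{pk}
\end{equation}
and $N(c)=\infty$ in all other cases with $c>0$. If $m_2<\infty$, then $N$ is
convex and $N'\ge m$ on $[0,1/m)$, and we define $c_{PK}\in(0,1/m)$ by
$N(c_{PK})=\rho$. (The term $mc$ counts the customer in service. It has to be
added to the formula displayed in \cite{RS2}.)

Let $\nu_c$ be the stationary state of the server with Poisson input of rate
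$c<1/m$, and let $\nu_0=\delta_{\mathbf 0}$. In the discrete model this input
consists of Poisson batches of mean $c$ at integer times.

Apart from $\rho$, the initial state will matter only through the tail
\[
G(t)=\PP\{\xi>t\}=\int_{n\ge1}\frac{\PP\{\eta>\tau+t\}}{\PP\{\eta>\tau\}}\,d\nu ,
\qquad t\ge0 .
\]
For $t<0$ we have $G(t)=1$. Suppose $m_2<\infty$, and for $x\ge0$ put
\begin{equation}
H(t,x)=\frac1m\int_{t-mx}^{t}G(s)\,ds
=\E\Bigl(x-\frac{(t-\xi)^+}{m}\Bigr)^+ . \label{H}
\end{equation}
This function is Lipschitz, non-increasing in $t$, and convex and
non-decreasing in $x$, with $H(t,0)=0$. Our differential equation is
\begin{equation}
N(\ell'(t))+H(t,\ell(t))=\rho,\qquad \ell(0)=0. \label{ode}
\end{equation}
It has a unique non-decreasing $C^1$ solution on $[0,\infty)$, and
$0\le\ell'\le c_{PK}$. Indeed, the equation
$\ell'=N^{-1}((\rho-H(t,\ell))^+)$ has a bounded Lipschitz right-hand side.
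Its solution stays constant while $H\ge\rho$, so $H(t,\ell(t))$ never exceeds
$\rho$.

\section{The main result}

\begin{theorem}\label{T1}
Let $\eta$ and $\nu$ be arbitrary, with $0<\rho<\infty$.
\begin{itemize}
\item If $m_2<\infty$, then $\lambda(t)-\ell'(t)\to0$ as $t\to\infty$, where
$\ell$ solves (\ref{ode}).
\item If $m_2=\infty$, then $\lambda(t)\to0$.
\end{itemize}
Moreover, for non-lattice $\eta$, and also in the discrete model, the state
follows the rate: if $t_j\to\infty$ and $\lambda(t_j)\to c$, then
$\mu^{t_j}\to\nu_c$ weakly.
\end{theorem}

In the setting of \cite{RS1} the hazard rate of $\eta$ is bounded and
continuous, and $\Lambda'(t)$ is its integral against $\mu^t$. So there
$\Lambda'(t)-\lambda(t)\to0$, and all our statements hold for the
instantaneous rate as well.

Let $I(\nu)$ be the set of limit points of $\lambda(t)$ as $t\to\infty$.

\begin{theorem}\label{T2}
Let $m_2<\infty$. Then $I(\nu)$ is a closed segment in $[0,c_{PK}]$, and:
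\begin{enumerate}
\item[(a)] $\lambda(t)\to c_{PK}$, i.e.\ PH holds, if and only if $tG(t)\to0$;
\item[(b)] $\lambda(t)\to c\in(0,c_{PK})$ if and only if
\[
\frac1m\int_{(1-mc)t}^{t}G(s)\,ds\to\rho-N(c);
\]
\item[(c)] $\lambda(t)\to0$ if and only if $G>0$ everywhere and
$G(t+1/G(t))/G(t)\to1$.
\end{enumerate}
In all other cases the segment is non-trivial, and the process is eternally
transient.
\end{theorem}

For example, if $G(t)\sim1/(t\log t)$, then PH holds although
$S(\nu)=\infty$. If $G(t)\sim t^{-\alpha}$ with $0<\alpha<1$, then
$\lambda(t)\to0$. If $G(t)\sim\beta/t$ with $0<\beta<\infty$, then $\lambda(t)$
tends to the root $c=c(\beta)<c_{PK}$ of
\begin{equation}
N(c)+\frac\beta m\log\frac1{1-mc}=\rho . \label{cbeta}
\end{equation}

\begin{theorem}\label{T3}
Fix $\eta$ and a distribution of the initial queue length with mean
$\rho\in(0,\infty)$. Let $\mathcal M$ be the space of states with this queue
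length distribution, with the total variation distance. There exists
$\nu\in\mathcal M$ for which $\lambda(t)$ has no limit if and only if
\[
\E\eta^2<\infty\qquad\text{and}\qquad\sup_\tau R_\eta(\tau)=\infty .
\]
In that case $I(\nu)=[0,c_{PK}]$ for all $\nu$ in a dense $G_\delta$ subset of
$\mathcal M$. The same is true within the discrete model.
\end{theorem}

The proof of Theorem \ref{T1} compares our server with one which has the same
input but starts empty. We show that the mean queue of the second server
varies slowly. By a maximum principle, this forces it to be
$N(\lambda(t))+o(1)$. We then show that the difference of the two mean queues
is $H(t,\Lambda(t))+o(1)$.

\subsection{A formula for the mean queue}

For a non-decreasing function $L:\mathbb R\to\mathbb R$ put
\begin{equation}
Z_L(t)=\sup_{k\ge0}\,\bigl[L(t)-L(t-S_{k+1})-\Gamma_k\bigr]\ge0,
\qquad \Phi_L(t)=\E Z_L(t). \label{Z}
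\end{equation}

\begin{lemma}\label{formula}
Let an initially empty server have Poisson input $d\Lambda$, and let it be
unavailable until the moment $w\ge0$. Then its mean queue at time $t$ equals
\[
\E\max\bigl\{Z_\Lambda(t),\ \Lambda(t)-\Gamma_{J(t-w)}\bigr\}.
\]
For $w=0$ this is $\Phi_\Lambda(t)$.
\end{lemma}

\begin{proof}
Label the customers by the points $x$ of a unit Poisson process on
$(0,\infty)$. Let customer $x$ arrive at $a(x)=\inf\{s:\Lambda(s)\ge x\}$, and
serve the customers in the order of their labels. Note that $a(x)\le s$ if and
only if $x\le\Lambda(s)$.

By the Palm formula for the Poisson process, the mean number of departures up
to time $t$ is $\int_0^\infty\PP\{d(x)\le t\}\,dx$. Here $d(x)$ is the
departure time of a customer inserted at $x$. We may take the labels of its
predecessors to be the positive numbers among $x-\Gamma_k$, $k\ge1$. We may
also take $S_{k+1}$ to be the total service time of this customer and its $k$
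nearest predecessors. Lindley's recursion gives
\[
d(x)=\max_{k\ge0:\ \Gamma_k<x}\bigl[\max\{a(x-\Gamma_k),w\}+S_{k+1}\bigr].
\]
Hence $d(x)\le t$ if and only if
\[
x\le\min_{k\ge0}\bigl[\Gamma_k+\Lambda(t-S_{k+1})\,
\mathbf 1\{S_{k+1}\le t-w\}\bigr].
\]
So the mean number of departures is the expectation of this minimum. The
indicator vanishes exactly for $k\ge J(t-w)$, so the minimum equals
$\min\{\Lambda(t)-Z_\Lambda(t),\Gamma_{J(t-w)}\}$. Subtracting from
$\Lambda(t)$ gives the formula. Finally, $\Lambda(t)-\Gamma_{J(t)}$ is the
term $k=J(t)$ in (\ref{Z}), which gives the case $w=0$.
\end{proof}

From now on $\Lambda$ is the solution of (\ref{nmp}), and $\Phi=\Phi_\Lambda$.
Thus $\Phi(t)=\E Q^0(t)$, where $Q^0$ is the queue with the same arriving
customers as $Q$, but without the initial ones. Let $W\ge\xi$ be the total
remaining service time of the initial customers, taken independent of
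$(S_k,\Gamma_k)$. The mean number of initial customers present at time $t$
tends to zero, by dominated convergence. So Lemma \ref{formula} and particle
conservation give
\begin{equation}
0\le\rho-\E\max\{Z_\Lambda(t),Y(t)\}\to0,
\qquad Y(t)=\Lambda(t)-\Gamma_{J(t-W)}. \label{balance}
\end{equation}
Since $Y(t)=\Lambda(t)$ when $W>t$, we have for all $t$
\begin{equation}
\Phi(t)\le\rho,\qquad \Lambda(t)G(t)\le\Lambda(t)\PP\{W>t\}\le\rho .
\label{apriori}
\end{equation}

\begin{lemma}\label{slow}
As $t\to\infty$, we have $\Lambda(t)\to\infty$ and $\Phi(t+h)-\Phi(t)\to0$ for
every $h$. Almost surely, the two servers have the same configuration from
some moment on.
\end{lemma}

\begin{proof}
If $\Lambda$ were bounded, the total number of customers would have finite
mean. They would all leave, and $\E Q(t)$ would tend to $0\ne\rho$.

Let $\sigma$ be the first zero of $Q$. Since $Q^0\le Q$, the two servers agree
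from $\sigma$ on. On $\{\sigma>t\}$ we have $Q(t)=n+A(t)-D'(t)$. Here $A(t)$
is the number of arrivals, and $D'(t)$ is the number of services which a never
idle server would complete. The variable $A(t)$ is Poisson with mean
$\Lambda(t)$, and it is independent of $(n,D'(t))$. So for every integer
$B\ge1$
\[
\PP\{\sigma>t\}\le\rho/B+B\max_j\PP\{A(t)=j\}.
\]
Letting $t\to\infty$ and then $B\to\infty$, we get $\sigma<\infty$ a.s.

For $h>0$, the increment $\Phi(t+h)-\Phi(t)$ is the difference of the mean
numbers of departures from the two servers during $(t,t+h]$. Only the event
$\{\sigma>t\}$ contributes to it. For either server, this event does not
depend on the lengths of the services which it begins after $t$, because each
customer begins service in $Q^0$ no later than in $Q$. Hence
$|\Phi(t+h)-\Phi(t)|\le(1+U(h))\PP\{\sigma>t\}\to0$.
\end{proof}

\subsection{Self-averaging and flattening}

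Let $\mathcal L$ be the class of non-decreasing functions $L$ on $\mathbb R$
for which $L(t)-L(t-1)$ is bounded. No continuity is required. A \emph{limit
of shifts} of $L$ is an everywhere pointwise limit $\tilde L$ of functions
$L(t_j+\cdot)-L(t_j)$. By Helly's theorem, every sequence $t_j$ has a
subsequence which gives such a limit. By Fatou's lemma,
\begin{equation}
\Phi_{\tilde L}(t)\le\liminf_j\Phi_L(t_j+t). \label{fatou}
\end{equation}
If the supremum in (\ref{Z}) is attained, we denote by $\kappa_t$ the smallest
maximizing $k$, and we put $\theta_t=S_{\kappa_t+1}$. It is attained for
$L=\Lambda$, since $\Lambda$ vanishes on the negative half-line. The law of
$\theta_t$ plays the role of the averaging kernel of \cite{RS1}.

\begin{lemma}\label{kernel}
Let $L\in\mathcal L$. Suppose that for every $t$ the supremum in (\ref{Z}) is
a.s.\ attained, and $\Phi_L(t)\le\rho$. Let $h>0$ and $g(t)=L(t)-L(t-h)$.
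Then:
\begin{enumerate}
\item[(i)] $g(t)-\E g(t-\theta_{t-h})\le\Phi_L(t)-\Phi_L(t-h)\le
g(t)-\E g(t-\theta_t)$;
\item[(ii)] $\E f(\theta_t)\ge e^{-\rho}\,\E f(\eta)$ for every $t$ and every
Borel function $f\ge0$;
\item[(iii)] the family $(\theta_t)_{t\in\mathbb R}$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $k$-th terms in $Z_L(t)$ and $Z_L(t-h)$ differ by $g(t)-g(t-S_{k+1})$.
Taking $k=\kappa_{t-h}$ bounds $Z_L(t)-Z_L(t-h)$ from below. Taking
$k=\kappa_t$ bounds it from above.

(ii) We have $\kappa_t=0$ if and only if $L(t-S_1)-L(t-S_{k+1})\le\Gamma_k$
for all $k\ge1$. This says that $Z'_L(t-S_1)\le\Gamma_1$, where $Z'_L$ is
built from the sequences $S_{k+1}-S_1$ and $\Gamma_{k+1}-\Gamma_1$. These are
independent of $S_1$ and $\Gamma_1$. By Jensen's inequality,
\[
\PP\{\kappa_t=0\mid S_1=s\}=\E e^{-Z_L(t-s)}\ge e^{-\rho}.
\]

(iii) On $\{\kappa_t\ge k\}$ we have $Z_L(t)=X-\Gamma_k$, where
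\[
X=\sup_{j\ge k}\,[L(t)-L(t-S_{j+1})-(\Gamma_j-\Gamma_k)]
\]
is independent of $\Gamma_k$. Let $\varepsilon_k$ be the maximum of the
density of $\Gamma_k$, so that $\varepsilon_k\to0$. For every $B>0$,
\[
\PP\{\kappa_t\ge k\}\le\PP\{Z_L(t)>B\}+\PP\{0\le X-\Gamma_k\le B\}
\le\rho/B+B\varepsilon_k .
\]
So the family $(\kappa_t)$ is tight, and hence so is $(\theta_t)$.
\end{proof}

Call $h>0$ \emph{admissible} if $\eta$ is non-lattice or $h=1$.

\begin{lemma}\label{flat}
Let $L\in\mathcal L$, let $h$ be admissible, and let $c\ge0$. Suppose that the
function $f(t)=|L(t)-L(t-h)-ch|$ satisfies
\[
f(0)=0,\qquad f(t)\ge e^{-\rho}\,\E f(t-\eta)\quad\text{for all }t .
\]
Then some limit of shifts $\hat L$ of $L$ satisfies
$\inf\Phi_{\hat L}\le N(c)\le\sup\Phi_{\hat L}$.
\end{lemma}

\begin{proof}
By iteration, $f(-S_k)=0$ a.s.\ for every $k$. Let $\hat L$ be a limit of
shifts along integers $t_j\to-\infty$. We claim that for some $t_0$
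\begin{equation}
\hat L(t)-\hat L(t-h)=ch\qquad\text{for all }t\in t_0+h\mathbb Z.
\label{period}
\end{equation}
In the lattice case every large integer is an atom of some $S_k$, so we can
take $t_0=0$. In the non-lattice case the distance from $s$ to the union of
the supports of the $S_k$ tends to zero as $s\to\infty$, see
\cite[Section V.4a]{F}. So for every $t$ there are $s_j\to t$ with
$f(t_j+s_j)=0$. By monotonicity, the equality in (\ref{period}) holds whenever
$t$ and $t-h$ are continuity points of $\hat L$. It remains to choose $t_0$ so
that $t_0+h\mathbb Z$ avoids the countably many jumps of $\hat L$.

By (\ref{period}) and monotonicity, $u(t)=\hat L(t)-ct$ is bounded.
Substituting in (\ref{Z}), we get
\[
N(c)+u(t)-\sup u\le\Phi_{\hat L}(t)\le N(c)+u(t)-\inf u ,
\]
also when $N(c)=\infty$. Now let $u(t)$ approach $\sup u$, and then $\inf u$.
\end{proof}

\begin{lemma}\label{upper}
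The number $c=\limsup_{t\to\infty}\lambda(t)$ satisfies $N(c)\le\rho$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{kernel} to $L=\Lambda$ with $h=1$. By (iii),
$\E(\lambda(t-\theta_{t-1})-c)^+\to0$. So (i), (ii) and Lemma \ref{slow} give
\[
c-\lambda(t)\ge\E\bigl(c-\lambda(t-\theta_{t-1})\bigr)^+-o(1)
\ge e^{-\rho}\,\E\bigl(c-\lambda(t-\eta)\bigr)^+-o(1).
\]
Take a limit of shifts $L$ of $\Lambda$ along $t_j\to\infty$ with
$\lambda(t_j)\to c$. Then $L(t)-L(t-1)\le c$ for all $t$, and by bounded
convergence $L$ satisfies the hypotheses of Lemma \ref{flat}. Using
(\ref{fatou}) twice, we get $N(c)\le\sup\Phi_{\hat L}\le\rho$.
\end{proof}

If $m_2=\infty$, then $N(c)=\infty$ for all $c>0$. So in that case we have
proved that $\lambda(t)\to0$.

\subsection{Local equilibrium}

Suppose now that $m_2<\infty$, and fix $\bar c\in(c_{PK},1/m)$. By Lemma
\ref{upper} there is a constant $K$ such that $L=\Lambda$ satisfies
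\begin{equation}
L(t)-L(s)\le\bar c\,(t-s)+K\qquad\text{for all }s\le t. \label{sub}
\end{equation}
This bound passes to limits of shifts. Under (\ref{sub}), the $k$-th term in
(\ref{Z}) is at most $K+\bar cS_{k+1}-\Gamma_k$, which tends to $-\infty$ a.s.
Hence the supremum is attained, and
\begin{equation}
Z_L(t)\le Z^*=K+\sup_k(\bar cS_{k+1}-\Gamma_k),\qquad \E Z^*<\infty .
\label{dom}
\end{equation}
For the same reason $Z_L(t_j+t)\to Z_{\tilde L}(t)$ a.s.\ for any limit of
shifts $\tilde L$. So (\ref{fatou}) improves to
\begin{equation}
\Phi_{\tilde L}(t)=\lim_j\Phi_L(t_j+t). \label{cont}
\end{equation}

\begin{lemma}\label{local}
Let $m_2<\infty$, $t_j\to\infty$ and $\lambda(t_j)\to c$. Then
$\Phi(t_j)\to N(c)$, and
\begin{equation}
\Lambda(t_j)-\Lambda(t_j-s)\to cs \label{linear}
\end{equation}
for every real $s$ (every integer $s$ if $\eta$ is lattice). In particular,
$\Phi(t)-N(\lambda(t))\to0$.
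\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that $\Phi(t_j)\to r\le\rho$, and that
the shifts of $\Lambda$ converge to some $L$. By Lemma \ref{slow} and
(\ref{cont}), $\Phi_L\equiv r$. This identity passes to all further limits of
shifts.

Fix an admissible $h$. Put $g(t)=L(t)-L(t-h)$ and $c_+=\sup g/h$. Take a limit
of shifts $\tilde L$ of $L$ along a sequence on which $g\to c_+h$. The
function $f(t)=c_+h-\tilde L(t)+\tilde L(t-h)$ is non-negative, and $f(0)=0$.
Apply Lemma \ref{kernel} to $\tilde L$. The left inequality in (i), together
with (ii), gives
\[
f(t)\ge\E f(t-\theta_{t-h})\ge e^{-\rho}\,\E f(t-\eta).
\]
By Lemma \ref{flat}, $N(c_+)=r$. The same argument for $c_-=\inf g/h$, with
the right inequality in (i), gives $N(c_-)=r$. Hence $g\equiv hN^{-1}(r)$ for
every admissible $h$. Taking $h=1$ and $t=0$, we find $N^{-1}(r)=c$.
\end{proof}

The next lemma holds for both finite and infinite $m_2$.

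\begin{lemma}\label{states}
For non-lattice $\eta$, and in the discrete model, $t_j\to\infty$ and
$\lambda(t_j)\to c$ imply that $\mu^{t_j}\to\nu_c$ weakly.
\end{lemma}

\begin{proof}
By Lemma \ref{slow} it is enough to consider the server $Q^0$. Number its
customers backwards from time $t$. We may give the $k$-th one, $k\ge1$, the
label $\Lambda(t)-\Gamma_k$ and the service time $\eta_k$. It arrived at time
$t-b_k$, where
\[
b_k\ge s\quad\Longleftrightarrow\quad\Lambda(t)-\Lambda(t-s)\le\Gamma_k ,
\]
and $b_k=\infty$ means that there is no such customer. The $i$-th customer
leaves at time $t+e_i$, where
\[
e_i=\sup_{k\ge i}\,(\eta_i+\dots+\eta_k-b_k).
\]
The configuration at time $t$ is given by $n=\#\{i:e_i>0\}$ and, if $n\ge1$,
by $\tau=\eta_n-e_n$.

Let $c=0$. The server is idle if and only if
$\Lambda(t)-\Lambda(t-S_k)\le\Gamma_k$ for all $k\ge1$. This event has
probability $\E e^{-Z_\Lambda(t)}$. Now
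$Z_\Lambda(t_j)\le\Lambda(t_j)-\Lambda(t_j-\theta_{t_j})$, and the family
$(\theta_t)$ is tight. So $Z_\Lambda(t_j)\to0$ in probability, by
(\ref{linear}) if $m_2<\infty$, and because $\lambda\to0$ if $m_2=\infty$.

Let $c>0$, so that $m_2<\infty$. By (\ref{linear}), almost surely
$b_k\to\Gamma_k/c$ for every $k$. In the discrete model we get instead
$b_k=\lfloor\Gamma_k/c\rfloor$ for large $j$. These limits describe the
stationary input of rate $c$. By (\ref{sub}), $b_k\ge(\Gamma_k-K)/\bar c$, so
$S_k-b_k\to-\infty$ uniformly in $j$. Hence each $e_i$ converges a.s.\ to its
value for the stationary input. In the discrete model it is eventually equal
to this value. In the non-lattice case this value is a.s.\ non-zero. Since
$e_i$ decreases in $i$, in both cases the configurations converge a.s.
\end{proof}

\subsection{The blocked customers}

In this subsection $m_2<\infty$. Fix $b>m$ with $\gamma=1-b\bar c>0$, and put
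$t_-=t-b\Lambda(t)$. By (\ref{sub}),
\[
t_-\ge\gamma t-bK,\qquad \Lambda(t_-)\ge\gamma\Lambda(t)-K .
\]
So $t_-\to\infty$, and (\ref{apriori}) at the moment $t_-$ gives
\begin{equation}
G(t_-)\le\PP\{W>t_-\}=O(1/\Lambda(t)). \label{rare}
\end{equation}
Consequently, if $y(t)\sim\Lambda(t)$, then for large $t$
\begin{equation}
|H(t,y(t))-H(t,\Lambda(t))|\le|y(t)-\Lambda(t)|\,G(t_-)\to0. \label{stab}
\end{equation}

\begin{lemma}\label{blocked}
$N(\lambda(t))+H(t,\Lambda(t))\to\rho$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Write $x=\Lambda(t)\to\infty$. We need two renewal estimates:
\begin{equation}
\sup_{s\le bx}\E\,\bigl|\Gamma_{J(s)}-s^+/m\bigr|=o(x),\qquad
\PP\{\Gamma_{J(bx)}<x\}=o(1/x). \label{ren}
\end{equation}
For the first, note that $\Gamma_{J(s)}/s\to1/m$ a.s., and that
$\E\Gamma_{J(s)}/s=U(s)/s\to1/m$. So the convergence holds in $L^1$. For the
second, fix $q\in(1,b/m)$ and put $k=\lceil qx\rceil$. The event implies that
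$S_k>bx$ or $\Gamma_k<x$. The variables $(S_k-mk)^2/k$ are uniformly
integrable, by the central limit theorem and the equality of the variances.
Hence $\PP\{|S_k-mk|>\varepsilon k\}=o(1/k)$ for every $\varepsilon>0$. The
same applies to $\Gamma_k-k$.

Now compare $Y(t)^+$, see (\ref{balance}), with $X=(x-(t-W)^+/m)^+$. On
$\{W\le t_-\}$ we have $t-W\ge bx$. So there $X=0$ and
$Y(t)^+\le x\mathbf 1\{\Gamma_{J(bx)}<x\}$. On $\{W>t_-\}$ we condition on $W$
and use the first estimate in (\ref{ren}). Together with (\ref{rare}), this
gives
\[
\E\,|Y(t)^+-X|\le x\cdot o(1/x)+o(x)\cdot O(1/x)\to0,\qquad
\PP\{Y(t)>0\}\to0 .
\]
Next, $\E(W-\xi)\le m\rho<\infty$, so by (\ref{H})
\[
0\le\E X-H(t,x)\le\tfrac1m\,\E\,[\,W-\xi;\ W>t_-]\to0 .
\]
Finally, by (\ref{dom}),
\[
0\le Z_\Lambda(t)+Y(t)^+-\max\{Z_\Lambda(t),Y(t)\}\le
Z^*\mathbf 1\{Y(t)>0\},
\]
and the expectation of the right-hand side tends to zero. Thus
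(\ref{balance}) gives $\Phi(t)+H(t,\Lambda(t))\to\rho$. It remains to apply
Lemma \ref{local}.
\end{proof}

Call a bounded measurable function $v\ge0$ an \emph{asymptotic solution} if
\[
N(v(t))+H(t,y(t))\to\rho,\qquad\text{where }y(t)=\int_0^tv(s)\,ds .
\]

\begin{lemma}\label{unique}
Every asymptotic solution $v$ satisfies $v(t)-\lambda(t)\to0$.
\end{lemma}

\begin{proof}
We have $\int_0^t\lambda=\Lambda(t)+O(1)$. So $\lambda$ is an asymptotic
solution, by Lemma \ref{blocked} and (\ref{stab}).

Let $v_1,v_2$ be two asymptotic solutions, with integrals $y_1,y_2$, and let
$q>1$. If $y_1(t)\ge qy_2(t)$, then $H(t,y_1(t))\ge qH(t,y_2(t))$ by
convexity. If moreover $t$ is large, it follows that
\[
N(v_1(t))\le qN(v_2(t))-(q-1)\rho+o(1)<qN(v_2(t))\le N(qv_2(t)),
\]
and so $v_1(t)<qv_2(t)$. Thus the Lipschitz function $y_1-qy_2$ eventually
decreases wherever it is positive. Hence it is bounded from above.

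We apply this to the pairs $(v,\lambda)$ and $(\lambda,v)$. Since
$\Lambda\to\infty$ and $q>1$ is arbitrary, $y(t)\sim\Lambda(t)$. By
(\ref{stab}), $N(v(t))-N(\lambda(t))\to0$. Since $N'\ge m$, the lemma follows.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $m_2<\infty$, apply Lemma \ref{unique} to $v=\ell'$. The case $m_2=\infty$
follows from Lemma \ref{upper}. The statement about $\mu^t$ is Lemma
\ref{states}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $\ell'$ is continuous, with values in $[0,c_{PK}]$. So its set of
limit points, which is $I(\nu)$, is a closed segment.

Let $0<c\le c_{PK}$. If $\lambda\to c$, then $\Lambda(t)\sim ct$, and Lemma
\ref{blocked} with (\ref{stab}) gives $H(t,ct)\to\rho-N(c)$. Conversely, this
relation says that the constant $c$ is an asymptotic solution, so it implies
$\lambda\to c$. This proves (b). It also proves (a), because
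\begin{equation}
ct\,G(t)\le H(t,ct)\le ct\,G((1-mc)t). \label{sandwich}
\end{equation}

Suppose that $\lambda\to0$. Then $H(t,\Lambda(t))\to\rho$, and
$\Lambda(t+B\Lambda(t))\sim\Lambda(t)$ for every $B>0$. Put
$t'=t+2m\Lambda(t)$. For large $t$ we have $t'-m\Lambda(t')\ge t$, and so
\[
\rho+o(1)=H(t',\Lambda(t'))\le\Lambda(t')G(t).
\]
Together with (\ref{apriori}), this gives $G(t)\sim\rho/\Lambda(t)$. Hence
$G>0$ and $\Lambda(t+1/G(t))\sim\Lambda(t)$, and the condition in (c) follows.

Conversely, assume that condition. Put $s_0=0$ and $s_{j+1}=s_j+1/G(s_j)$.
Then $s_j\to\infty$ and $G(s_{j+1})\sim G(s_j)$. Let $y$ be the piecewise
linear function with $y(0)=0$ and $y(s_j)=\rho/G(s_j)$ for $j\ge1$. For
$j\geq1$ its slope on $[s_j,s_{j+1}]$ is $\rho\,(G(s_j)/G(s_{j+1})-1)$, which
is non-negative and tends to zero. Fix an integer $k>m\rho$. For large $j$ and
$t\in[s_j,s_{j+1}]$, the segment $[t-my(t),t]$ lies in $[s_{j-k},s_{j+1}]$.
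There $G\sim G(s_j)$ uniformly, so $H(t,y(t))\to\rho$. Thus $y'$ is an
asymptotic solution, and $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $m_2=\infty$, then $\lambda\to0$. If $m_2<\infty$ and $R_\eta$ is bounded,
then $\E\xi<\infty$, so $tG(t)\to0$ and $\lambda\to c_{PK}$. Hence the two
conditions are necessary.

Assume now that they hold. First we note that
\begin{equation}
\limsup_{t\to\infty}tG(t)=\infty\ \Rightarrow\ 0\in I(\nu),\qquad
\liminf_{t\to\infty}tG(t)=0\ \Rightarrow\ c_{PK}\in I(\nu). \label{ends}
\end{equation}
In the first case $\liminf\Lambda(t)/t=0$, by (\ref{apriori}). In the second
case $\liminf H(t,\ell(t))=0$, by (\ref{sandwich}) and the bound
$\ell(t)\le c_{PK}t$.

The space $\mathcal M$ is complete, and $G(t)$ depends continuously on $\nu$.
So the sets
\begin{align*}
\mathcal U_k&=\{\nu:\ tG(t)>k\text{ for some }t>k\},\\
\mathcal V_k&=\{\nu:\ tG(t)<1/k\text{ for some }t>k\}
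\end{align*}
are open. By (\ref{ends}), $I(\nu)=[0,c_{PK}]$ on the intersection of all of
them. By Baire's theorem it remains to show that each of them is dense.

For every $t>0$ there is an age $\tau$ with $\PP\{\eta|_\tau>t\}>1/2$.
Otherwise we would have $\PP\{\eta|_\tau>jt\}\le2^{-j}$ for all $j$ and
$\tau$, and so $R_\eta\le2t$. For lattice $\eta$ we can take $\tau$ to be an
integer, since rounding it down increases $\eta|_\tau$. Given $\nu$ and
$\delta\in(0,1)$, choose $t>k$ with $t\delta\,\nu\{n\ge1\}>2k$, and take the
corresponding $\tau$. Modify $\nu$ by resetting the age of a busy server to
$\tau$ with probability $\delta$. The new state is in $\mathcal U_k$, at
distance at most $\delta$ from $\nu$.

Next, modify $\nu$ by resetting all ages larger than $T$ to zero. The new
state has $G(t)\le\PP\{\eta>t\}/\PP\{\eta>T\}=o(1/t)$, so it is in
$\mathcal V_k$. It tends to $\nu$ as $T\to\infty$.
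\end{proof}

\section{Appendix I. The NMP for arbitrary service times}

\begin{lemma}
For every $\eta$ and $\nu$, equation (\ref{nmp}) has exactly one solution.
\end{lemma}

\begin{proof}
Since $\eta>0$, we can choose $h>0$ with $U(h)\le1/4$. Suppose that $\Lambda$
is already determined up to time $s\ge0$. To a finite input measure $\alpha$
on $(s,s+h]$ we assign the mean departure measure $\mathcal A(\alpha)$ on the
same interval. Its mass is at most $1+U(h)$.

Let $\|\cdot\|$ be the total variation norm. The Poisson flows with
intensities $\alpha$ and $\alpha'$ can be coupled so that they differ with
probability at most $\|\alpha-\alpha'\|$. Give the $j$-th arriving customer
the same service time in both systems, and condition on the two flows. The
customers preceding the first discrepancy leave at the same moments in both
systems. The remaining ones arrive after $s$, so in each system the mean
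number of them leaving by $s+h$ is at most $U(h)$. Therefore
\[
\|\mathcal A(\alpha)-\mathcal A(\alpha')\|\le2U(h)\,\|\alpha-\alpha'\|
\le\tfrac12\|\alpha-\alpha'\| .
\]
So $\mathcal A$ has a unique fixed point. We apply this for $s=0,h,2h,\dots$
\end{proof}

In the discrete model the recursion of \cite{RS2} gives a solution of
(\ref{nmp}) with $d\Lambda$ supported on the integers. By uniqueness, it is
our solution.

\section{Appendix II. Prescribed limit sets}

Under a scaling assumption on the remaining service times, every segment
allowed by Theorem \ref{T2} occurs.

\begin{theorem}\label{T4}
Let $m_2<\infty$. Suppose there are ages $\tau_1,\tau_2,\dots$ such that the
variables $\zeta_k=k^{-1}\eta|_{\tau_k}$ converge in law to some $\zeta$ with
$\E\zeta>0$, and $\sup_k\E\zeta_k^p<\infty$ for some $p>1$. Then every closed
segment in $[0,c_{PK}]$, including every single point, equals $I(\nu)$ for
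some $\nu\in\mathcal M$.
\end{theorem}

The assumption holds for the Pareto laws $\PP\{\eta>t\}=(1+t)^{-\alpha}$,
$\alpha>2$, with $\tau_k=k-1$. It also holds for the service times of
\cite{RS2}. There $\eta$ is a geometric variable rounded down to a set
$\{a_1<a_2<\dots\}$ with unbounded gaps. Choose $i$ with $a_i-a_{i-1}\ge k$,
and put $\tau_k=a_i-k$. Then $\eta|_{\tau_k}-k$ is non-negative and is
dominated by a fixed geometric variable, so $\zeta=1$.

\medskip

\begin{proof}
The root $c(\beta)$ of (\ref{cbeta}) extends to a decreasing homeomorphism of
$[0,\infty]$ onto $[0,c_{PK}]$. A smooth function $\psi$ with $\psi'\to0$ can
have any lower and upper limits in $[-\infty,\infty]$. We choose it so that,
with $\beta(t)=\exp\psi(\log(1+t))$, the function $v(t)=c(\beta(t))$ has the
given segment as its set of limit points. The function $\beta$ is slowly
varying, and $\beta(t)/t$ eventually decreases to zero.

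Let $X\ge1$ be an integer random variable, independent of the initial queue
length $n$, with
\[
\PP\{X>t\}\sim\frac{\beta(t)}{t\;\PP\{n\ge1\}\;\E\zeta}.
\]
Define $\nu$ by giving a busy server the age $\tau_X$. Realize all $\zeta_k$
as quantile transforms of one uniform variable, independent of $X$. Then
$\zeta_k\to\zeta$ a.s., $\PP\{\sup_k\zeta_k>s\}=O(s^{-p})$, and
$G(t)=\PP\{n\ge1\}\PP\{X\zeta_X>t\}$.

We use Breiman's lemma \cite{Br,CS}: if the tail of $X$ is regularly varying
of index $-1$, and $\zeta'\ge0$ is independent of $X$ and has a finite moment
of some order greater than $1$, then $\PP\{X\zeta'>t\}/\PP\{X>t\}\to\E\zeta'$.
Apply it to $\inf_{k\ge j}\zeta_k$ and to $\sup_{k\ge j}\zeta_k$. The event
$\{X<j\}$ contributes only $O(t^{-p})$. Letting $j\to\infty$, we get
$G(t)\sim\beta(t)/t$.

Both terms in (\ref{cbeta}) are convex in $c$ and vanish at $0$. Hence
$c(\beta)/q\le c(q\beta)\le c(\beta)$ for $q\ge1$, and so $v$ is slowly
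varying. By Karamata's theorem \cite{BGT}, $y(t)=\int_0^tv\sim tv(t)$. Since
$mv\le mc_{PK}<1$, we obtain
\[
H(t,y(t))\sim\frac{\beta(t)}m\log\frac1{1-mv(t)}=\rho-N(v(t)).
\]
So $v$ is an asymptotic solution, and Lemma \ref{unique} applies.
\end{proof}

The assumption of Theorem \ref{T4} cannot be replaced by the unboundedness of
$R_\eta$. Let $\PP\{\eta>t\}=\sum_{k\ge1}p_ke^{-t/k!}$, with $p_k$
proportional to $(k!)^{-3}$. Then $m_2<\infty$, and $R_\eta$ is unbounded
because $\eta$ has no exponential moments. For every $\nu$ we have
$G(t)=\sum_kd_ke^{-t/k!}$ with some $d_k\ge0$. If $tG(t)$ is bounded, then
$d_k=O(1/k!)$, and so $tG(t)=O(k^{-1/2})$ at $t=k!\sqrt k$. By (\ref{ends}),
for this service time every limit set contains $0$ or $c_{PK}$.

\end{document}
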